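\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kb}{\overline{k}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bi}{\mathbf i}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CH}{\operatorname{CH}}

\title{On embedding of linear hypersurfaces\\ with arbitrary multiplicities}
\author{Claude}
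\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=\alpha(X_1,\dots,X_m)Y-f(Z,T)-h$, where $h\in k[X_1,\dots,X_m,Z,T]$ is divisible by each prime factor of $\alpha$. In arbitrary characteristic, Ghosh, Gupta and Pal showed that such a hyperplane $H$ is a coordinate when $\alpha$ has an initial monomial in which every variable has exponent at least two. We allow all positive exponents, and we allow the initial monomial to be taken along any complete intersection which is not $\A^1$-uniruled. This covers $\alpha=X_1\cdots X_m$ and the general $\alpha$ of degree greater than $m$. For $m=1$ we prove that every hyperplane $\alpha(X)Y-F(X,Z,T)$ with $\alpha\notin k$ is a coordinate, over every field. For $m=2$ we treat every $\alpha$ whose zero set is not a disjoint union of affine lines. Simple factors of $\alpha$ are handled by an obstruction in the Chow groups of spaces of Laurent polynomials.

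\smallskip\noindent
{\small {\bf 2020 MSC}. Primary: 14R10; Secondary: 14R20, 14R25, 14C15.}
\end{abstract}

\section{Introduction}

In this paper $k$ is a field of any characteristic, with algebraic closure $\kb$. Rings are commutative, varieties are reduced and irreducible, and $R^{[n]}$ stands for a polynomial ring in $n$ variables over $R$. An element $H$ of $D=k^{[n]}$ is a {\it hyperplane} if $D/(H)=k^{[n-1]}$, and a {\it coordinate} if $D=k[H]^{[n-1]}$. A hyperplane in $k^{[2]}$ is a {\it line}, called {\it non-trivial} if it is not a coordinate.

\medskip\noindent
{\bf Question 1:} In which families of polynomials is every hyperplane a coordinate?

\medskip
Some restriction is needed. Segre and Nagata found non-trivial lines in positive characteristic (see \cite{Na}), and a counterexample in four complex variables has recently been given in \cite{OAI}. Starting with the theorem of Sathaye and Russell on linear planes (\cite{Sa}, \cite{Ru}), many positive results concern polynomials of degree one in some variable. Put $E:=k[X_1,\dots,X_m]$, $D:=E[Y,Z,T]$ and
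\begin{equation}\label{H}
H:=\alpha Y-F,\qquad A:=D/(H),\qquad \alpha\in E\setminus k,\quad F\in E[Z,T].
\end{equation}
Following \cite{GGP}, we mostly assume that
\begin{equation}\label{Cond}
F=f(Z,T)+h,\text{ where }0\neq f\in k[Z,T]\text{ and each prime factor of $\alpha$ divides $h$.}
\end{equation}
The questions of A.~K.~Dutta recorded in \cite[Question~3]{GGP} lead to the following one.

\medskip\noindent
{\bf Question 2:} For which $\alpha$ are the following statements equivalent?
\begin{enumerate}[\rm(i)]
\item $D=k[X_1,\dots,X_m,H]^{[2]}$.
\item $D=k[H]^{[m+2]}$.
\item $A=E^{[2]}$.
\item $A=k^{[m+2]}$.
\item $k[Z,T]=k[f]^{[1]}$.
\end{enumerate}

In characteristic zero, Ghosh, Gupta and Pal proved the equivalence for a large class of pairs $(\alpha,h)$ \cite[Theorem~B]{GGP}. Their proof uses the Abhyankar--Moh--Suzuki theorem, which is false in positive characteristic. Over an arbitrary field they proved the equivalence under the following hypothesis \cite[Theorem~D]{GGP}: for some $\lambda_i$ separable over $k$, the lexicographically smallest monomial of $\alpha$ in the $X_i-\lambda_i$ has {\it all $m$ exponents at least two}. This extends work of Gupta and of Ghosh and Gupta on monomials $\alpha$ (\cite{Gu1}, \cite{Gu2}, \cite{GG}). These results rest on the scarcity of $\mathbb G_a$-actions caused by multiple factors, and none of them applies to a square-free $\alpha$.

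We remove the restriction on the exponents. We also replace the point $(\lambda_1,\dots,\lambda_m)$ by a subvariety.

\begin{Defn}\label{def}
Let $k=\kb$.

(a) A {\it covering curve} of an affine variety $V$ is a $k$-algebra homomorphism $\gamma:k[V]\to L[\sigma]$, where $L$ is a separable (possibly transcendental) field extension of $k(V)$, such that $\gamma(g)|_{\sigma=0}=g$ for all $g$ and $\gamma(k[V])\not\subseteq L$. We call $V$ {\it uniruled} (short for separably $\A^1$-uniruled) if it has a covering curve.

(b) Let $S\subset\A^m$ be a closed subvariety of codimension $n\geqslant1$ and let $\br\in\Z_{>0}^n$. We say that $\alpha$ is {\it $\br$-divisible along $S$} if the ideal $\mathfrak p$ of $S$ has generators $u_1,\dots,u_n$ such that, for some weights $w\in\Z_{>0}^n$,
$$
\alpha=\beta u^{\br}+\sum_{w\cdot\bs>w\cdot\br}c_{\bs}u^{\bs},\qquad \beta\in E\setminus\mathfrak p,\quad c_{\bs}\in E .
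$$
\end{Defn}

Over imperfect fields we need the following condition:
\begin{equation}\label{Sep}
\text{some prime factor of $\alpha$ remains square-free over }\kb .
\end{equation}
It is automatic for perfect $k$, it holds in \cite[Theorem~D]{GGP}, and it cannot be omitted (Example~\ref{exsep}). Our main result is the following.

\medskip\noindent
{\bf Theorem A.} {\it Assume \eqref{Cond} and \eqref{Sep}. Suppose that, over $\kb$, the polynomial $\alpha$ is $\br$-divisible along a subvariety $S$ which is not uniruled, for some $\br\in\Z_{>0}^n$. Then {\rm(i)--(v)} are equivalent.}

\medskip
Taking for $S$ a point and $w_1\gg\dots\gg w_m$, we obtain \cite[Theorem~D]{GGP} with $r_i\geqslant1$ in place of $r_i\geqslant2$. Taking $n=1$, we obtain the equivalence as soon as one irreducible component of $\{\alpha=0\}$, of any multiplicity, is not uniruled. Over a perfect field Theorem~A therefore applies to
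$$
X_1\cdots X_m,\qquad a_1(X_1)\cdots a_m(X_m)\ \ (a_i\notin k),\qquad X_1\cdots X_m-1,
$$
and to every non-zero multiple of a general polynomial of degree greater than $m$ (Example~\ref{exgen}). In positive characteristic each such $\alpha$ gives counterexamples to the Zariski Cancellation Problem (Corollary~\ref{zcp}).

For $m=1$ no hypothesis is needed at all.

\medskip\noindent
{\bf Theorem B.} {\it Let $m=1$, let $k$ be any field and let $H$ be any polynomial as in \eqref{H}. Then each of {\rm(i)--(iv)} is equivalent to}
\begin{enumerate}
\item[(v$'$)] {\it $F(\lambda,Z,T)$ is a coordinate of $k(\lambda)[Z,T]$ for every root $\lambda\in\kb$ of $\alpha$.}
\end{enumerate}

Over $\mathbb C$ this goes back to Kaliman, V\'en\'ereau and Zaidenberg \cite{KVZ}. It is proved in \cite{GGP2} when the characteristic is zero or $\alpha$ has no simple root. For $m=2$ only one type of curve escapes our methods.

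\medskip\noindent
{\bf Theorem C.} {\it Let $m=2$ and assume \eqref{Cond} and \eqref{Sep}. If the reduced curve $\{\alpha=0\}$ over $\kb$ is not a disjoint union of copies of $\A^1$, then {\rm(i)--(v)} are equivalent.}

\medskip
Finally, four of the five statements are equivalent for every $\alpha$. This answers \cite[Question~3(iii)]{GGP} under \eqref{Cond} and \eqref{Sep}.

\medskip\noindent
{\bf Theorem D.} {\it Assume \eqref{Cond} and \eqref{Sep}. Then {\rm(i), (ii), (iii)} and {\rm(v)} are equivalent.}

\medskip
Statement (iv) cannot be added to Theorem~D, even if $\alpha$ involves all the variables in every coordinate system (Example~\ref{exsharp}). We do not determine all the $\alpha$ for which (iv) implies (v). The cases left open for $m=2$ are listed at the end of the paper.

The new tool is Theorem~\ref{crit}, which restricts the degenerations of a variety $B\times\A^1$ to a variety $x_0\cdots x_j=y$. Its proof follows the class of the arcs in the Chow group of a space of loops. This class is modelled on the unit of symplectic cohomology, which vanishes for a product with $\mathbb C$ and is preserved by Viterbo's restriction maps. Auroux, Bai and Pomerleano \cite{ABP} used Floer theory and a degeneration to show that a certain hypersurface $uv=g$ is not $\mathbb C^4$. Budur \cite{Bu} has constructed a counterpart of symplectic cohomology for complex varieties from formal loops. The factor $(q_0+\dots+q_j)^d$ in our proof imitates the wall-crossing factor in \cite{AAK}. No result of these three papers is used. We work with cycles on schemes of finite type, and the reduction of multiplicities modulo the characteristic is what detects non-trivial lines.

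Sections~2 and~3 contain preliminaries and some properties of $A$. Section~4 proves Theorems~A and~B, and Section~5 proves Theorems~C and~D.

\section{Preliminaries}

An {\it exponential map} on a $k$-domain $B$ is the comorphism $\phi:B\to B[U]$ of a $\mathbb G_a$-action. It {\it fixes} $b$ if $\phi(b)=b$, and is {\it non-trivial} if it does not fix all of $B$. A factor of a non-zero fixed element is fixed. We quote four results.

\begin{lem}[{\cite[Lemma~2.6 and Proposition~2.8]{GGP}}]\label{RS}
Assume \eqref{Cond}. If $f$ is a coordinate, then {\rm(i)} holds. If $f$ is a line, then $A^{[1]}=E^{[3]}$.
\end{lem}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iv) and (i)$\Rightarrow$(iii)$\Rightarrow$(iv) are obvious. So in Theorems~A and~C only (iv)$\Rightarrow$(v) needs proof.

\begin{lem}[{\cite[Theorem~7]{Du}}]\label{sep}
If $f\in k[Z,T]$ is a coordinate over a separable extension of $k$, then it is a coordinate over $k$.
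\end{lem}

\begin{thm}\label{plane}
{\rm(a) (Jung, van der Kulk; see \cite{Na})} Every automorphism of $k[Z,T]$ with Jacobian $1$ is a product of maps $(Z+g(T),T)$ and $(Z,T+g(Z))$. If $f$ is a coordinate, one of $\deg_Zf$ and $\deg_Tf$ divides the other.

{\rm(b) (Rentschler, Miyanishi \cite{Mi})} If $k=\kb$, the fixed ring of a non-trivial exponential map on $k[Z,T]$ is generated by a coordinate.
\end{thm}

\begin{prop}[{Gupta \cite[Lemma~3.3 and Proposition~3.4]{Gu2}; see \cite[Proposition~5.19]{GGP}}]\label{gupta}
Let $K$ be an infinite field, $0\neq f\in K[Z,T]$ and $r_1,\dots,r_n\geqslant2$. Suppose that a non-trivial exponential map on the $K$-algebra $K[x_1,\dots,x_n,Y,Z,T]/(x^{\br}Y-f)$ fixes $Y$. Then $f=a_0(Z_1)+a_1(Z_1)T_1$ in some coordinate system $Z_1,T_1$ of $K[Z,T]$.
\end{prop}

The next lemma is a form of the homogenization technique of \cite{DHM}.

\begin{lem}\label{limit}
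Let $\cB$ be a finitely generated $k$-domain with a prime element $\pi$, and let $\phi$ be a non-trivial exponential map on $\cB[\pi^{-1}]$. Then some non-trivial exponential map on $\cB/(\pi)$ fixes the classes of all elements of $\cB$ fixed by $\phi$.
\end{lem}
\begin{proof}
The unit $\pi$ is fixed. Write $\phi(b)=\sum\phi_i(b)U^i$. Let $t\in\mathbb Q$ be the minimum of $\ord_\pi(\phi_i(b))/i$, for $i\geqslant1$ and $b$ in a finite generating set of $\cB$. Adjoin a root $\varpi$ of $\pi$ such that $\pi^t$ is a power of $\varpi$. Replacing $U$ by $\pi^{-t}U$ gives an exponential map on $\cB[\varpi]$, which is non-trivial on $\cB[\varpi]/(\varpi)=\cB/(\pi)$.
\end{proof}

We also need the well-known shape of a non-trivial line.

\begin{lem}\label{normal}
Let $f$ be a non-trivial line. In suitable coordinates,
$$
f=c\,(Z^a-c'T^b)^\mu+\sum_{ib+ja<\mu ab}c_{ij}Z^iT^j,
$$
where $c,c'\in k^*$, $\gcd(a,b)=1$ and $a,b,\mu\geqslant2$. In particular, $f$ is not a coordinate over $\kb$.
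\end{lem}
\begin{proof}
Let $z,t$ be the images of $Z,T$ in $k[Z,T]/(f)=k[s]$. In no coordinate system is $z$ or $t$ constant, since $f$ is not a coordinate. Choose coordinates minimizing $\deg z+\deg t$, and write $\deg z=\mu b$, $\deg t=\mu a$ with $\gcd(a,b)=1$. If $a=1$, subtracting a multiple of $T^b$ from $Z$ lowers $\deg z$. So $a\geqslant2$, and likewise $b\geqslant2$.

Up to a constant, $f$ is the resultant of $z(s)-Z$ and $t(s)-T$. For the weights $b,a$ on $Z,T$, its top part is obtained by keeping only the leading terms of $z$ and $t$. This gives the formula. If $\mu=1$, then $k[s]$ is spanned by the $z^it^j$ with $i<a$. Their degrees are distinct and different from $1$, which is absurd. The last assertion follows from Theorem~\ref{plane}(a).
\end{proof}

\begin{lem}\label{descent}
Let $k$ be separably closed and let $f\in k[Z,T]$ be a coordinate over $\kb$. If $C=k[Z,T]/(f)$ is a PID, then $f$ is a coordinate over $k$.
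\end{lem}
\begin{proof}
The curve $\operatorname{Spec}C$ is smooth, so it has a rational point. Let $s$ generate its ideal. Then $s$ generates a maximal ideal of $C\otimes\kb=\kb^{[1]}$, so $C\otimes\kb=\kb[s]$ and $C=k[s]$. Thus $f$ is a line, and Lemma~\ref{normal} applies.
\end{proof}

\section{Some properties of the ring $A$}

\begin{prop}[\cite{GGP}]\label{known}
Assume \eqref{Cond} and $A=k^{[m+2]}$.
\begin{enumerate}[\rm(a)]
\item $f$ is irreducible over $\kb$.
\item If $f=a_0(Z)+a_1(Z)T$, then $f$ is a coordinate.
\item If $k=\kb$ and the reduced hypersurface $\{\alpha=0\}$ is singular, then $f$ is a line.
\end{enumerate}
\end{prop}

In \cite{GGP}, part (a) is Lemma~3.6 (here $f\notin k$, as $\alpha$ is not a unit of $A$), part (b) is Corollary~4.9, and part (c) combines Lemma~3.9 with Theorem~4.7. The next lemma adapts the proof of that theorem to separably closed fields.

\begin{lem}\label{G}
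Let $k$ be separably closed, and assume \eqref{Cond}, \eqref{Sep} and $A=k^{[m+2]}$. If $C=k[Z,T]/(f)$ is regular, then it is a PID with $C^*=k^*$.
\end{lem}
\begin{proof}
Let $u$ be the product of the prime factors of $\alpha$, and $R=E/(u)$. The map $E\to A$ is flat \cite[Lemma~3.1]{GGP}. By homotopy invariance, both it and $E[u^{-1}]\to A[u^{-1}]=E[u^{-1}]^{[2]}$ induce isomorphisms in $G$-theory. We have $A/(u)=(R\otimes C)^{[1]}$. So the localization sequences show that $G_i(R)\to G_i(R\otimes C)$ is bijective for all $i$.

Let $V$ be the geometrically integral hypersurface defined by a factor as in \eqref{Sep}, and $K=k(V)$. Then $C_K=K\otimes C$ is a Dedekind domain, by Proposition~\ref{known}(a). Let $I$ be an invertible $C$-module and $\varepsilon\in C^*$. The classes of $R\otimes I$ and $1\otimes\varepsilon$ come from $G_0(R)$ and $G_1(R)$. After localizing, their images in $K_0(C_K)$ and $K_1(C_K)$ come from $K$. Taking determinants, we find that $K\otimes I$ is free and $\varepsilon\in K\cap C=k$. A trivialization of $K\otimes I$ is defined over a dense open subset of $V$. This subset has a rational point, so $I$ is free.
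\end{proof}

\begin{cor}\label{closed}
Assume \eqref{Cond}, \eqref{Sep} and $A=k^{[m+2]}$. If $f$ is a coordinate over $\kb$, then it is a coordinate over $k$.
\end{cor}
\begin{proof}
Apply Lemmas~\ref{G} and~\ref{descent} over the separable closure of $k$, and then Lemma~\ref{sep}.
\end{proof}

Next we construct a degeneration of $A$. Let $k=\kb$, and let $S,\mathfrak p,u_i,w$ be as in Definition~\ref{def}(b). Suppose that $\alpha=\sum_{w\cdot\bs\geqslant\omega}c_{\bs}u^{\bs}$, with $\omega>0$ and $c_{\bs}\in E$, and that
$$
\overline\alpha:=\sum_{w\cdot\bs=\omega}c_{\bs}|_S\,x^{\bs}\in k[S][x_1,\dots,x_n]
$$
is non-zero. Suppose also that $F\equiv f$ modulo $\mathfrak p$, with $0\neq f\in k[Z,T]$; this follows from \eqref{Cond}. Put $\widetilde\alpha:=\sum c_{\bs}\pi^{w\cdot\bs-\omega}x^{\bs}$ and
\begin{equation}\label{fam}
\cA:=\frac{E[\pi,x_1,\dots,x_n,Y,Z,T]}{(u_1-\pi^{w_1}x_1,\dots,u_n-\pi^{w_n}x_n,\ \widetilde\alpha Y-F)} .
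\end{equation}
Then $\cA[\pi^{-1}]=A[\pi^{\pm1}]$, with $x_i=\pi^{-w_i}u_i$ and $Y=\pi^\omega F/\alpha$, while
$$
\overline A:=\cA/(\pi)=k[S][x_1,\dots,x_n,Y,Z,T]/(\overline\alpha Y-f).
$$
As $f$ is not a zero divisor modulo $\overline\alpha$, the ring $\overline A$ is a domain with fraction field $k(S)(x_1,\dots,x_n,Z,T)$. All fibres of $\cA$ over $k[\pi]$ have the expected dimension $m+2$. So $\cA$ is flat over $k[\pi]$ \cite[Tag~00SW]{St}, and $\cA\subseteq A[\pi^{\pm1}]$.

\begin{lem}\label{fixY}
If $A=k^{[m+2]}$, then some non-trivial exponential map on $\overline A$ fixes $Y$.
\end{lem}
\begin{proof}
Grade $\cA\subseteq A[\pi^{\pm1}]$ by the powers of $\pi$. Since $Y\neq0$ in $\overline A$, we have $F/\alpha\notin\cA$. So some variable $a$ of the polynomial ring $A$ is not in $\cA$, and $\pi^ta\in\cA\setminus\pi\cA$ for some $t>0$. The class of $\pi^ta$ in $\overline A$ is homogeneous of degree $t$. It is therefore a multiple of $Y$, the only generator of positive degree. Apply Lemma~\ref{limit} to the translation of another variable of $A$.
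\end{proof}

\section{On Theorems A and B}

In Subsections~4.1 and~4.2 the field $k$ is algebraically closed. The first produces a covering curve, and the second shows that a non-trivial line allows no such curve. The theorems are deduced in Subsection~4.3.

\subsection{Cycles on spaces of Laurent polynomials}

\begin{thm}\label{crit}
Let $j\geqslant1$, let $\bz$ be a finite set of variables, and let $G_1,\dots,G_c\in k[\pi,\bz,x_0,\dots,x_j]$ satisfy
$$
G_i|_{\pi=0}=g_i(\bz)\quad(i<c),\qquad G_c|_{\pi=0}=x_0\cdots x_j-y(\bz).
$$
Suppose that
\begin{enumerate}[\rm(a)]
\item the $g_i$ generate the ideal of a variety $M$ of codimension $c-1$, and $y\neq0$ in $k[M]$;
\item over $k(\pi)$, the $G_i$ generate the ideal of a smooth variety of codimension $c$ which is isomorphic to a product $B\times\A^1$.
\end{enumerate}
Then $M$ has a covering curve $\gamma$ with $\deg\gamma(y)\leqslant1$.
\end{thm}

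For integers $l\geqslant0$ and $N\geqslant e\geqslant1$, let $\Lambda$ be the affine space of Laurent polynomials $\sum_{-l\leqslant i<N}a_i\tau^i$. Let $G=(G_1,\dots,G_c)$ be polynomials in variables $\bv$ over some ring. We denote by $\cL(G)$ the scheme of tuples $\bv(\tau)$ with entries in $\Lambda$ such that $G(\bv(\tau))\equiv0\bmod\tau^e$. This means that the coefficients of all $\tau^i$ with $i<e$ vanish. Let $\cL^+(G)$ be the closed subscheme where $\bv(\tau)$ has no pole.

Consider the part of $\{G=0\}$ where the Jacobian matrix $G'$ has rank $c$. Solving for one coefficient after another shows that, over this part, the map $\cL^+(G)\to\{G=0\}$, $\bv\mapsto\bv(0)$, is a tower of Zariski locally trivial affine space bundles.

\begin{lem}\label{vanish}
Suppose that, over a field $K$, the $G_i$ generate the ideal of a smooth variety $V\cong B\times\A^1$ of codimension $c$. Then there are $l$ and $e$ such that, for all large $N$, the class of the variety $\cL^+(G)$ in the Chow group $\CH_*(\cL(G))$ is zero.
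\end{lem}
\begin{proof}
Write $K[V]=K[B][s]$. Lift $s$, and generators $b_1,\dots,b_t$ of $K[B]$, to $K[\bv]$. Let $I$ be the ideal of $K[\bv,\lambda]$ generated by the $G_i$. Lift the translation $s\mapsto s+\lambda$ of $V$ to a polynomial map $\phi(\bv,\lambda)$ with $\phi(\bv,0)=\bv$. Then $G(\phi)\equiv0\bmod I$. By smoothness there is a polynomial matrix $Q(\bv)$ with $G'Q\equiv1\bmod I$. Put
$$
\Phi:=\phi+Q(\phi)\,(G-G(\phi)).
$$
Then $\Phi(\bv,0)=\bv$, and Taylor's formula gives
\begin{equation}\label{c1}
G(\Phi)\equiv G\bmod I^2,\qquad b_i(\Phi)\equiv b_i\bmod I,\qquad s(\Phi)\equiv s+\lambda\bmod I .
\end{equation}
For some polynomial map $\Theta$ we also have
\begin{equation}\label{c2}
\bv\equiv\Theta(b_1,\dots,b_t,s)\bmod I .
\end{equation}
Write these congruences as identities, with polynomial coefficients in front of the $G_iG_{i'}$ or the $G_i$. Let $l=\deg_\lambda\Phi$. Choose $e$ greater than any pole order these finitely many coefficients can have when $\bv$ has poles of order at most $l$ and $\lambda$ has at most a simple pole.

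For $\bv\in\cL^+(G)$ and $a\in\A^1$, let $\bv_a$ be $\Phi(\bv(\tau),a/\tau)$ with the terms of degree at least $N$ deleted. For large $N$, the deletion does not change the values of $G$, $b_i$ and $s$ modulo $\tau^e$. So by \eqref{c1}, $\bv_a$ lies in $\cL(G)$, and neither $b_i(\bv_a)$ nor $s(\bv_a)-a/\tau$ has a pole.

Let $W$ be the closure of the image of $(\bv,a)\mapsto\bv_a$. It is a variety containing $\cL^+(G)$, because $\bv_0=\bv$. The parameter $a$ is a non-zero regular function on $W$, namely the coefficient of $\tau^{-1}$ in $s$. On the zero scheme of $a$ in $W$, the $b_i$ and $s$ have no pole, so by \eqref{c2} neither has $\bv$. This zero scheme is therefore exactly $\cL^+(G)$, and $[\cL^+(G)]=\dv_W(a)$.
\end{proof}

We now study the equation $x_0\cdots x_j=y$. Assume $N\geqslant e+jl$. Let $\cP$ be a scheme of finite type over $k$, and let $P=\sum c_i\tau^i$ be a Laurent polynomial whose coefficients are regular functions on $\cP$, with $c_0$ invertible. Put
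$$
\cN:=\{(z,x_0,\dots,x_j)\in\cP\times\Lambda^{j+1}\ :\ x_0\cdots x_j\equiv P(z)\bmod\tau^e\}.
$$
For $d\geqslant0$, let $\cP_{\leqslant d}$ be the closed subscheme defined by the $c_i$ with $i<-d$, and let $\cP_d$ be its open part where $c_{-d}\neq0$. For a closed subvariety $V\subseteq\cP$, let $d(V)$ be the pole order of $P$ at its generic point.

An {\it index} is a tuple $\bi=(i_0,\dots,i_j)$ of integers $i_\nu\geqslant-l$ with $d(\bi):=-\sum i_\nu\geqslant0$. Fix an index and put $d=d(\bi)$. Note that $N-i_\nu\geqslant d+e$ for all $\nu$. Let $\cN_\bi\subseteq\cN$ be the closed subscheme where $x_\nu=\tau^{i_\nu}x'_\nu$ with $x'_\nu$ a polynomial, for all $\nu$. Put $\xi_\nu:=x'_\nu(0)$, and let $\cN_\bi^\circ$ be the open part of $\cN_\bi$ where all $\xi_\nu\neq0$.

Set $\rho:=(j+1)N-e$. Then $\cN_\bi$ is defined in $\cP_{\leqslant d}\times\A^{\rho+d+e}$ by the $d+e$ equations
\begin{equation}\label{eqs}
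x'_0\cdots x'_j\equiv\tau^dP\bmod\tau^{d+e}.
\end{equation}
On $\cN_\bi^\circ$ they just determine $x'_0$ modulo $\tau^{d+e}$. Hence
\begin{equation}\label{strata}
\cN_\bi^\circ\cong\cP_d\times\Gm^j\times\A^{\rho-j},
\end{equation}
with coordinates $\xi_1,\dots,\xi_j$ on the torus. Since $c_0$ is invertible, the finitely many strata $\cN_\bi^\circ$ partition $\cN$, and $\cN_\bi$ is the union of the strata whose index is at least $\bi$ in each entry. So all fibres of the projection $\varphi_\bi:\cN_\bi\to\cP_{\leqslant d}$ have the expected dimension $\rho$, and $\varphi_\bi$ is flat \cite[Tag~00SW]{St}.

If $d(V)=d(\bi)$, then $V_\bi:=\varphi_\bi^{-1}(V)$ is flat over $V$ with integral generic fibre, so it is a variety. We call the $V_\bi$, and their integer combinations, {\it special}. The variety $V_\bi$ determines $V$ and $\bi$.

\begin{lem}\label{formulas}
{\rm(a)} If $d(\bi)=d(V)+t$ with $t\geqslant0$, then
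$$
\varphi_\bi^*[V]=\sum_{a_0+\dots+a_j=t}\frac{t!}{a_0!\cdots a_j!}\,[V_{\bi+\mathbf a}] .
$$
{\rm(b)} If $d(\bi)=d(V)=d$ and $g\in k(V)^*$, then on $V_\bi$ we have
$$
\dv(g)=\varphi_\bi^*\dv_V(g),\qquad
\dv(\xi_\nu)=\begin{cases}\varphi_{\bi+\mathbf e_\nu}^*\dv_V(c_{-d})&\text{if }d\geqslant1,\\ 0&\text{if }d=0,\end{cases}
$$
where $\mathbf e_\nu$ is the $\nu$-th unit vector. These divisors are special cycles.
\end{lem}
\begin{proof}
(a) By flatness we may work over the field $k(V)$. The first $t$ equations in \eqref{eqs} say that $\tau^t$ divides $x'_0\cdots x'_j$. They have multidegree $(1,\dots,1)$ on $\prod_\nu\mathbb P^{N-i_\nu-1}$. The components of their zero set are the products of linear spaces $\{\tau^{a_\nu}\mid x'_\nu\text{ for all }\nu\}$ with $\sum a_\nu=t$, and these have codimension $t$. In terms of the hyperplane classes $h_\nu$, they have the classes $h_0^{a_0}\cdots h_j^{a_j}$, which are independent since $t<N-i_\nu$. By B\'ezout's theorem their multiplicities are the coefficients of $(h_0+\dots+h_j)^t$.

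Now return to the affine space. On the component of type $\mathbf a$, the remaining equations define the generic fibre of $V_{\bi+\mathbf a}$, which is reduced. All the successive intersections are complete intersections, so the multiplicities are unchanged \cite[Lemma~1.7.2]{Fu}.

(b) The first formula follows from flatness. If $d=0$, then $\xi_0\cdots\xi_j=c_0$ is a unit. If $d\geqslant1$, the zero scheme of $\xi_\nu$ is $\cN_{\bi+\mathbf e_\nu}\times_\cP V$. This is the inverse image under $\varphi_{\bi+\mathbf e_\nu}$ of the zero scheme of $c_{-d}$ on $V$. The last assertion follows from (a).
\end{proof}

The next lemma is in the spirit of \cite{FMSS}.

\begin{lem}\label{pres}
A special cycle which is rationally equivalent to zero on $\cN$ is an integer combination of the divisors in Lemma~\ref{formulas}{\rm(b)}.
\end{lem}
\begin{proof}
Let $\delta$ be the dimension of the cycle. For a scheme $U$, let $C_i(U)$ be the direct sum of the Milnor groups $K_i(k(W))$ over the closed subvarieties $W$ of dimension $\delta+i$. These groups form a complex $C_2\to C_1\to C_0$, in which $\partial(W,g)=\dv_W(g)$. Its homology has localization sequences and is homotopy invariant \cite[Proposition~3.3, \S5 and Proposition~8.6]{Ro}. For a stratum $U=\cN_\bi^\circ$, formula \eqref{strata} gives two facts.
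\begin{enumerate}[(1)]
\item The pull-back $\CH_{\delta-\rho}(\cP_d)\to\CH_\delta(U)$ is injective.
\item Each class in $H_1(C_*(U))$ is a combination of terms $(V_\bi\cap U,g)$, with $g\in k(V)^*$, and $(V_\bi\cap U,\xi_\nu)$.
\end{enumerate}
For (1), restriction to a constant section is a left inverse. For (2), use homotopy invariance and remove the factors $\Gm$ one at a time. The boundary map for $U'\times\Gm\subset U'\times\A^1$ sends $(W\times\Gm,\xi)$ to $[W]$. So modulo such terms every class comes from $U'\times\A^1$, and hence from $U'$. Here $W$ can be taken to be pulled back from $\cP_d$, since such cycles generate $\CH_*(U')$.

Let $\zeta=\partial\theta$ be special, with $\theta\in C_1(\cN')$ for a closed union $\cN'$ of strata. We use induction on the number of strata in $\cN'$. A stratum $U=\cN_\bi^\circ$ of $\cN'$ with $\bi$ minimal is open in $\cN'$, and $\zeta|_U$ is pulled back from $\cP_d$. By (1), after subtracting terms $(V_\bi,g)$ from $\theta$, we have $\partial\theta|_U=0$. By (2), after further subtracting terms $(V_\bi,g)$, terms $(V_\bi,\xi_\nu)$ and an element of $\partial C_2(\cN')$, we have $\theta|_U=0$. These steps change $\zeta$ only by divisors from Lemma~\ref{formulas}(b), so it remains special. The induction hypothesis now applies to $\cN'\setminus U$.
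\end{proof}

\begin{lem}\label{func}
Let $O\subseteq\cP$ be a closed subvariety with $d(O)=0$, such that $[O_{\mathbf 0}]=0$ in $\CH_*(\cN)$. Then there are a closed subvariety $V\supset O$ of dimension $\dim O+1$ with $d(V)\leqslant1$, and a function $g\in k(V)^*$, such that the integer $\ord_O(g)$ is non-zero in $k$.
\end{lem}
\begin{proof}
As $j\geqslant1$, we can choose $q_0,\dots,q_j\in k^*$ with sum zero. Define an additive map $\Psi$ from special cycles to $k$ by
$$
\Psi[O_\bi]=q^\bi:=q_0^{i_0}\cdots q_j^{i_j},\qquad \Psi[V_\bi]=0\ \text{ for }V\neq O .
$$
Consider the divisors of Lemma~\ref{formulas}(b) on $V_\bi$, with $d=d(V)$. They are killed by $\Psi$ unless $O$ is a divisor of $V$. In that case Lemma~\ref{formulas} gives
\begin{align*}
\Psi(\dv g)&=\ord_O(g)\,q^\bi\,(q_0+\dots+q_j)^d,\\
\Psi(\dv\xi_\nu)&=\ord_O(c_{-d})\,q_\nu q^\bi\,(q_0+\dots+q_j)^{d-1}\qquad(d\geqslant1).
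\end{align*}
Both vanish for $d\geqslant2$. Since $\Psi[O_{\mathbf 0}]=1$, the result follows from Lemma~\ref{pres}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Let $R=k[\pi]_{(\pi)}$ and $K=k(\pi)$. Choose $l,e,N$ by Lemma~\ref{vanish}, with $N\geqslant e+jl$, and form $\cL(G)$ over $R$. Let $\mathcal W\subseteq\cL^+(G)$ be the closure of $\cL^+(G)_K$. Specialization respects rational equivalence \cite[\S20.3]{Fu}, so $[\mathcal W_k]=0$ in $\CH_*(\cL(G)_k)$.

Put $\mathbf g=(g_1,\dots,g_{c-1})$ and $P=y(\bz(\tau))=\sum c_i\tau^i$. Let $O$ be the open part of $\cL^+(\mathbf g)$ where $\bz(0)$ is a smooth point of $M$ at which $y\neq0$. It is a variety, and $k(O)$ is purely transcendental over $k(M)$. Let $\cP$ be obtained from $\cL(\mathbf g)$ by removing the closed sets $\{c_0=0\}$ and $\cL^+(\mathbf g)\setminus O$. Then $O$ is closed in $\cP$, the scheme $\cN$ is open in $\cL(G)_k$, and $\cN\cap\cL^+(G)_k=O_{\mathbf 0}$.

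At a point of $O_{\mathbf 0}$, the Jacobian matrix of $G$ with respect to $(\bz,x_0,\dots,x_j)$ has rank $c$ at $\tau=0$. Near such a point $\cL^+(G)$ is smooth over $R$, so it coincides with $\mathcal W$. Restricting to $\cN$ gives $[O_{\mathbf 0}]=0$ in $\CH_*(\cN)$.

Take $V$ and $g$ from Lemma~\ref{func}. We have $\ord_O(g)=\sum v(g)\,[k(v):k(O)]$, summed over the discrete valuations $v$ given by the points of the normalization of $V$ above the generic point of $O$. So for one of them the residue degree is non-zero in $k$. Let $\mathcal O$ be its valuation ring. Its residue field $L$ is separable over $k(O)$, and hence over $k(M)$.

The map $\operatorname{Spec}\mathcal O\to V$ gives a tuple $\bz(\tau)=\sum\bz_i\tau^i$ over $\mathcal O$. The entries of the $\bz_i$ with $i<0$ lie in the maximal ideal. They are not all zero, since $V\neq O$. Let $t>0$ be the minimum of $v(z)/i$ over all entries $z$ of $\bz_{-i}$, $i>0$. Adjoining a root of a uniformizer does not change $L$, so we may assume that $v(\epsilon)=t$ for some $\epsilon\in\mathcal O$.

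Then $\bz(\epsilon/\sigma)$ has coefficients in $\mathcal O$. Its reduction $\gamma(\sigma)$ is a non-constant tuple of polynomials over $L$, and $\gamma(0)$ is the generic point of $M$. From $g_i(\bz(\tau))\in\tau\mathcal O[\tau]$ we get $g_i(\gamma(\sigma))=0$. From $d(V)\leqslant1$ we get $y(\bz(\tau))\in\tau^{-1}\mathcal O[\tau]$, and so $\deg y(\gamma(\sigma))\leqslant1$.
\end{proof}

\subsection{Curves meeting a non-trivial line}

\begin{prop}\label{curves}
Let $f$ be a non-trivial line and $\gamma:k[Z,T]\to L[\sigma]$ a covering curve of $\A^2$. Then $\gamma(f)$ is not of the form $y\prod x_i^{r_i}$ with $y,x_i\in L[\sigma]$, $\deg y\leqslant1$ and all $r_i\geqslant2$. (The product may be empty.)
\end{prop}
\begin{proof}
Choose coordinates as in Lemma~\ref{normal}, and scale so that $c=c'=1$. By separability, $\partial/\partial Z$ and $\partial/\partial T$ extend to derivations $D_1,D_2$ of $L$. Extend them to $L(\sigma)$ by $D_i\sigma=0$; they do not raise degrees. As $\gamma$ is injective, it extends to $k(Z,T)$. For elements of this field put
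$$
v(g):=-\deg\gamma(g),\qquad J(g_1,g_2):=\det\big(D_i\gamma(g_j)\big),\qquad \ell(g_1,g_2):=-\deg J(g_1,g_2).
$$
Then
$$
\ell(g_1,g_2)\geqslant v(g_1)+v(g_2),\qquad J(g_1,g_2)=\gamma\Big(\frac{\partial(g_1,g_2)}{\partial(Z,T)}\Big)J(Z,T).
$$
The polynomial $J(Z,T)$ has constant term $1$. Let $\kappa\geqslant0$ be its degree, and let $d=\deg\gamma(f)$. We shall prove the inequality
\begin{equation}\label{SU}
d\geqslant\mu(\kappa+1),
\end{equation}
which is of the type found by Shestakov and Umirbaev in characteristic zero \cite{SU}.

\smallskip\noindent
{\it Claim.} Let $k(u_1,u_2)=k(Z,T)$ with $v(u_1),v(u_2)>0$, and put $\theta:=\ell(u_1,u_2)-v(u_1)$. If $g\in k[u_1,u_2]_{(u_1,u_2)}$ has finite order $n$ modulo $u_1$, then $v(g)\leqslant n\theta$.

\smallskip
We use induction on the positive integer $\ell(u_1,u_2)$. Note that $\theta\geqslant v(u_2)$. Let $o\leqslant n$ be the multiplicity of $g$ at the origin.

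{\it Case 1:} $v(u_2)<v(u_1)$. Pass to the pair $(u_1/u_2,u_2)$. This lowers $\ell$ by $v(u_2)$ and keeps $\theta$. We have $g=u_2^og'$, where $g'$ has order $n-o$ modulo $u_1/u_2$. So $v(g)\leqslant o\,v(u_2)+(n-o)\theta\leqslant n\theta$.

{\it Case 2:} $v(u_2-\lambda u_1)>v(u_1)$ for some $\lambda\in k$. Pass to the pair $(u_1,u_2/u_1-\lambda)$. This lowers both $\ell$ and $\theta$ by $v(u_1)$, and the new $\theta$ is still positive. We have $g=u_1^og'$, where $g'$ has order at most $o$ modulo $u_1$. So $v(g)\leqslant o\,v(u_1)+o(\theta-v(u_1))\leqslant n\theta$.

In the remaining case every non-zero linear form in $u_1,u_2$ has value $v(u_2)$. So $v(g)=o\,v(u_2)\leqslant n\theta$, and the claim is proved.

\smallskip
Let $\delta_1=\deg\gamma(Z)$, $\delta_2=\deg\gamma(T)$ and $\Delta=\max(a\delta_1,b\delta_2)>0$. Since $1/a+1/b<1$,
$$
\Delta\geqslant\delta_1+\delta_2+1\geqslant\kappa+1 .
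$$
If $\deg\gamma(Z^a-T^b)=\Delta$, then $d=\mu\Delta$ and \eqref{SU} holds.

Otherwise $a\delta_1=b\delta_2=\Delta$, and $u_2:=Z^aT^{-b}-1$ has positive value. Put $u_1:=Z^iT^j$ with $ib+ja=-1$. Then $v(u_1)=\Delta/ab>0$ and
$$
Z=u_1^{-b}(1+u_2)^{-j},\qquad T=u_1^{-a}(1+u_2)^{i},\qquad \frac{\partial(u_1,u_2)}{\partial(Z,T)}=\frac{u_1(1+u_2)}{ZT}.
$$
So $\theta=\delta_1+\delta_2-\kappa$, and $g=u_1^{\mu ab}f$ has order $\mu$ modulo $u_1$. The claim gives $\mu\Delta-d\leqslant\mu(\delta_1+\delta_2-\kappa)$, and \eqref{SU} follows again.

Now suppose that $\gamma(f)=y\prod x_i^{r_i}$ as in the statement. Then $x:=\prod x_i^{r_i-1}$ divides $\gamma(f)$, $D_1\gamma(f)$ and $D_2\gamma(f)$. Hence it divides $J(f,T)=\gamma(f_Z)J(Z,T)$ and $J(Z,f)=\gamma(f_T)J(Z,T)$. Since $f,f_Z,f_T$ generate the unit ideal, $x$ divides $J(Z,T)$. Thus $d\leqslant1+2\deg x\leqslant2\kappa+1$. As $\mu\geqslant2$, this contradicts \eqref{SU}.
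\end{proof}

\subsection{Main Theorems}

The next result does not need \eqref{Cond}.

\begin{thm}\label{simple}
Let $k=\kb$. Let $\alpha$ be $\br$-divisible along a subvariety $S$ which is not uniruled, with $r_i=1$ for some $i$. Suppose that $A$ is a smooth domain, and that $F$ is congruent modulo the ideal of $S$ to a non-trivial line $f\in k[Z,T]$. Then $A$ is not of the form $B^{[1]}$ for any $k$-algebra $B$.
\end{thm}
\begin{proof}
Suppose that $A=B^{[1]}$. Number the $u_i$ so that $r_i=1$ exactly for $i\leqslant j$. In \eqref{fam} we have $\widetilde\alpha=\beta x^{\br}+\pi\alpha'$ for some polynomial $\alpha'$. With one more variable $y$, the ring $\cA$ is defined by
$$
u_i-\pi^{w_i}x_i\quad(1\leqslant i\leqslant n),\qquad \beta y\prod_{i>j}x_i^{r_i}+\pi\alpha'Y-F,\qquad Yx_1\cdots x_j-y .
$$
Take $x_0=Y$ and $\bz=(X_1,\dots,X_m,x_{j+1},\dots,x_n,y,Z,T)$. Over $k(\pi)$ these equations define $A\otimes k(\pi)$, so condition (b) of Theorem~\ref{crit} holds. Condition (a) holds because
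$$
k[M]=k[S][x_{j+1},\dots,x_n,y,Z,T]\Big/\Big(\beta y\prod_{i>j}x_i^{r_i}-f\Big)
$$
is a domain with fraction field $k(S)(x_{j+1},\dots,x_n,Z,T)$.

So $M$ has a covering curve $\gamma$ with $\deg\gamma(y)\leqslant1$. Its field $L$ is separable over both $k(S)$ and $k(Z,T)$. Since $S$ is not uniruled, $\gamma(k[S])\subseteq L$. Hence
$$
0\neq\gamma(f)=\beta\,\gamma(y)\prod_{i>j}\gamma(x_i)^{r_i},\qquad\beta\in L^* .
$$
If $\gamma(Z)$ and $\gamma(T)$ were both constant, this equation would make $\gamma$ constant. So $\gamma$ restricts to a covering curve of $\A^2$, contrary to Proposition~\ref{curves}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $A=k^{[m+2]}$. By Corollary~\ref{closed} we may assume $k=\kb$.

\smallskip\noindent
{\it Case 1: all $r_i\geqslant2$.} Lemma~\ref{fixY} gives a non-trivial exponential map $\phi$ on $\overline A$ fixing $Y$, where $\overline\alpha=\beta x^{\br}$. The fraction field of $\overline A$ is purely transcendental over $K:=k(S)$. So $\phi$ fixes $k[S]$, since otherwise it would restrict to a covering curve of $S$. Therefore $\phi$ extends to the $K$-algebra $K[x_1,\dots,x_n,Y,Z,T]/(\beta x^{\br}Y-f)$. By Proposition~\ref{gupta}, and by Proposition~\ref{known}(b) applied to $A\otimes K$, the polynomial $f$ is a coordinate over $K$. Lemma~\ref{sep} gives (v).

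\smallskip\noindent
{\it Case 2: some $r_i=1$.} We first show that the curve $\{f=0\}$ is smooth. The $\pi$-adic order on $\cA$ is a valuation, and the initial form of a non-zero element of $E$ lies in $k[S][x_1,\dots,x_n]$, because the first $n$ equations of \eqref{fam} alone define a flat family with this special fibre. Initial forms are multiplicative, and that of $\alpha$ is $\beta x^{\br}$. As $r_i=1$, some prime factor of $\alpha$ is simple. So $k[Z,T]/(f)$ is regular by \cite[Lemma~3.9(I)]{GGP}, which asserts this whenever $A$ is regular, \eqref{Cond} holds and $\alpha$ has a simple factor.

By Lemma~\ref{G}, this ring is a PID with constant units, so $f$ is a line \cite[Lemma~2.2]{GGP}. By Theorem~\ref{simple}, it is a coordinate.
\end{proof}

\begin{proof}[Proof of Theorem B]
(iv)$\Rightarrow$(v$'$): Let $\lambda$ be a root of $\alpha$, $f=F(\lambda,Z,T)$ and $C=k(\lambda)[Z,T]/(f)$. When $A=k^{[3]}$, \cite[Theorem~4.1]{GGP2} gives three facts: $G_0(C)=\Z$; if $\lambda$ is a multiple root, then $f$ is a coordinate over $k(\lambda)$; if $\lambda$ is a simple root, then $f$ is a line over $\kb$.

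So let $\lambda$ be simple. It is separable over $k$, and by Lemma~\ref{sep} we may assume that $k$ is separably closed. Now $\alpha$ is $(1)$-divisible along the point $\lambda$. By Theorem~\ref{simple}, $f$ is a coordinate over $\kb$. The Dedekind domain $C$ is a PID because $G_0(C)=\Z$, and Lemma~\ref{descent} applies.

\smallskip\noindent
(v$'$)$\Rightarrow$(i): For each prime factor $\alpha_i$ of $\alpha$, choose an automorphism of $(E/(\alpha_i))[Z,T]$ with Jacobian $1$ which sends $F$ to $Z$. By Theorem~\ref{plane}(a) and the Chinese Remainder Theorem, these lift to a single $E$-automorphism of $E[Z,T]$. After applying it, \eqref{Cond} holds with $f=Z$, and Lemma~\ref{RS} gives (i).
\end{proof}

\begin{cor}\label{zcp}
In Theorem~A, let $f$ be a non-trivial line. Then $A^{[1]}=k^{[m+3]}$ but $A\neq k^{[m+2]}$. If some $r_i=1$, then $A$ is not even of the form $B^{[1]}$.
\end{cor}
\begin{proof}
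Combine Lemmas~\ref{RS} and~\ref{normal} with Theorems~A and~\ref{simple}.
\end{proof}

In characteristic $p>0$, for example, the last assertion applies to the varieties
$$
X_1\cdots X_mY=Z^{p^2}+T+T^{sp},\qquad m\geqslant1,\quad s>1,\quad p\nmid s,
$$
whose right-hand side is a Segre--Nagata line.

\section{On Theorems C and D}

\subsection{On Theorem C}

\begin{lem}\label{newton}
Let $k=\kb$ and $m=2$. Suppose that the reduced curve $\{\alpha=0\}$ is singular at the origin. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\alpha$ is $\br$-divisible along the origin, for some $\br\in\Z_{>0}^2$.
\item For suitable coordinates at the origin and positive weights, the lowest weighted form $\overline\alpha$ of $\alpha$ is, up to a constant, a product of factors $X_1^{a'}-cX_2^{b'}$ with $c\in k^*$ and $a',b'\geqslant2$ coprime.
\end{enumerate}
\end{lem}
\begin{proof}
We first arrange that $\overline\alpha$ is not a power of a coordinate. Let $o$ be the multiplicity of $\alpha$ at the origin. Give $X_1$ weight $\theta$ and $X_2$ weight $1$, and start with $\theta=1$. Whenever $\overline\alpha$ is a power of a coordinate, a weighted homogeneous change of coordinates makes it $X_1^o$. Then raise $\theta$ until another monomial appears in $\overline\alpha$. This does happen, since $X_1^o\nmid\alpha$ by the singularity assumption. The new $\overline\alpha$ is a power of a coordinate only if $\theta$ is an integer and $\overline\alpha=(X_1-cX_2^\theta)^o$. If the process never stopped, $\alpha$ would be a unit times $(X_1-\psi(X_2))^o$ in $k[[X_1,X_2]]$, and the reduced curve would be smooth at the origin.

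If no irreducible factor of $\overline\alpha$ is a coordinate, then (b) holds. Otherwise we may assume that $X_1$ divides $\overline\alpha$. As $\overline\alpha$ is not a power of $X_1$, its monomial of least degree in $X_1$ involves both variables. A small increase of $\theta$ makes this the only monomial of lowest weight, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem C]
By Corollary~\ref{closed} we may assume $k=\kb$. Suppose that $A=k^{[4]}$ and that $f$ is not a coordinate. By Theorem~A, each component of $\{\alpha=0\}$ is uniruled. A smooth uniruled affine curve is $\A^1$, so by hypothesis the reduced curve $\{\alpha=0\}$ has a singular point. Then $f$ is a non-trivial line, by Proposition~\ref{known}(c). We take it in the form of Lemma~\ref{normal}, with $c=c'=1$. By Theorem~A, case (b) of Lemma~\ref{newton} holds at the singular point.

By Lemma~\ref{fixY}, the ring $k[X_1,X_2,Y,Z,T]/(\overline\alpha Y-f)$ has a non-trivial exponential map fixing $Y$. We apply Lemma~\ref{limit} to two families in turn:
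$$
\overline\alpha Y=\pi^{\mu ab}f(\pi^{-b}Z,\pi^{-a}T),\qquad\text{and then}\qquad Z^a-T^b=\pi x,\quad\overline\alpha Y=x^\mu .
$$
When $\pi$ is inverted, each is a Laurent polynomial ring over the preceding ring, with $Y$ rescaled by a power of $\pi$. Their special fibres are the domains $k[X_1,X_2,Y,Z,T]/(\overline\alpha Y-(Z^a-T^b)^\mu)$ and
$$
B=\Gamma\otimes_kk[X_1,X_2,x,Y]/(\overline\alpha Y-x^\mu),\qquad\Gamma:=k[Z,T]/(Z^a-T^b).
$$
So $B$ has a non-trivial exponential map $\phi$ fixing $Y$.

The divisor $\{Z=T=0\}$ is an irreducible component of the singular locus of $\operatorname{Spec}B$, so it is stable under $\mathbb G_a$. On its complement $Z$ and $T$ are units, so they are constant on orbits. Thus $\phi$ fixes $\Gamma$. Let $K$ be the fraction field of $\Gamma$, and put $Y'=Y^{-1}$. Extend $\phi$ to $(K\otimes_\Gamma B)[Y']$, and replace $U$ by $Y'^{\,t}U$ with $t$ large. The result restricts to a non-trivial exponential map on
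$$
K[x,Y',X_1,X_2]/\big(x^\mu Y'-\overline\alpha(X_1,X_2)\big)
$$
which fixes $Y'$. Here $\overline\alpha$ has taken over the role of $f$. Since $\mu\geqslant2$, Proposition~\ref{gupta} gives $\overline\alpha=a_0(Z_1)+a_1(Z_1)T_1$ in some coordinates of $K[X_1,X_2]$. Over $\overline K$, each irreducible factor of such a polynomial defines a smooth curve. This contradicts Lemma~\ref{newton}(b).
\end{proof}

\subsection{On Theorem D}

\begin{proof}[Proof of Theorem D]
We must show that each of (ii) and (iii) implies (v). Both imply (iv), so by Corollary~\ref{closed} we may assume $k=\kb$.

\smallskip\noindent
(iii)$\Rightarrow$(v): Restrict $A$ to a straight line in $\A^m$ on which $\alpha$ is not constant. The result is $k^{[3]}$, and $F$ equals $f$ at each zero of $\alpha$. So Theorem~B applies.

\smallskip\noindent
(ii)$\Rightarrow$(v): Let $K$ be a separable closure of $k(U)$. Base change along $k[H]\to K$, $H\mapsto U$, shows that $\alpha Y-(f+U)-h$ is a hyperplane over $K$. The ring $C_0=k(U)[Z,T]/(f+U)$ is a localization of $k[Z,T]$, so $C=C_0\otimes_{k(U)}K$ is regular. By Proposition~\ref{known}(a) and Lemma~\ref{G}, it is a geometrically integral PID with $C^*=K^*$.

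The Picard group of its regular projective model is therefore free on the points at infinity. The subgroup of degree zero consists of the $K$-points of a smooth connected commutative algebraic group \cite[\S9.2]{BLR}. As $K$ is separably closed, this subgroup is divisible by every prime other than the characteristic. Hence there is only one point at infinity. A generator $s$ of the ideal of a rational point of $C$ is then a function of degree one, so $C=K[s]$.

Separable forms of $\A^1$ are trivial \cite[Lemma~5]{Du}, so $k(f)\otimes_{k[f]}k[Z,T]=k(f)^{[1]}$. After its parameter is multiplied by a suitable element of $k[f]$, the translation of this ring restricts to a non-trivial exponential map on $k[Z,T]$ fixing $f$. By Theorem~\ref{plane}(b), $f$ is a polynomial in a coordinate. Being irreducible, it is a coordinate.
\end{proof}

\subsection{Examples}

\begin{ex}\label{exgen}
Let $k=\kb$ and $m\geqslant2$. Let $S=\{g=0\}\subset\A^m$ be a smooth irreducible hypersurface of degree $d>m$, such that the top form of $g$ defines a smooth hypersurface in $\mathbb P^{m-1}$. Then $S$ is not uniruled.

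Indeed, let $\gamma$ be a covering curve and $\delta=\max\deg\gamma(X_i)>0$. Extend a basis $D_1,\dots,D_{m-1}$ of the $k$-derivations of $k(S)$ to $L$. Up to sign,
$$
J=\det\big(D_a\gamma(X_b)\big)_{b\neq i}\big/\gamma(g_{X_i})
$$
is independent of $i$ whenever it is defined. It is non-zero, and it is a polynomial because $S$ is smooth. The coefficients of $\sigma^\delta$ in the $\gamma(X_i)$ give a zero of the top form, so $\deg\gamma(g_{X_i})=(d-1)\delta$ for some $i$. Then $\deg J\leqslant(m-d)\delta<0$, which is absurd.
\end{ex}

\begin{ex}\label{exsep}
Let $k$ have characteristic $p$ and let $c\in k\setminus k^p$. Then $f=Z^p+cT^p+T$ is not a coordinate over $k$, since its top form is irreducible. But
$$
(X^p-c)Y-f=(X^p-c)(Y+T^p)-\big((Z+XT)^p+T\big)
$$
satisfies (i), by Lemma~\ref{RS} after a change of coordinates over $k[X]$. So \eqref{Sep} is needed.
\end{ex}

\begin{ex}\label{exsharp}
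Let $f$ be a non-trivial line and $h=0$. Take $m=3$, $q=X_1X_3-X_2^2$ and $\alpha=1+X_1q$. A component of $\{\alpha=1\}$ has an isolated singular point, so $\alpha$ involves all three variables in every coordinate system. Nevertheless $A=k^{[5]}$, by a variant of Asanuma's computation in \cite{As}.

Choose $s\in k[Z,T]$ and polynomials $z,t$ with $Z\equiv z(s)$ and $T\equiv t(s)$ modulo $f$. In $A$ put
$$
U=q(X_2-s),\qquad W=X_2+X_1U=s+\alpha(X_2-s),\qquad W'=X_3+2X_2U+X_1U^2 .
$$
Since $f=\alpha Y$, the elements $Z_1=(Z-z(W))/\alpha$ and $T_1=(T-t(W))/\alpha$ lie in $A$. The subring $A'=k[X_1,W,W',Z_1,T_1]$ contains $q=X_1W'-W^2$, and hence $\alpha$, $Z$ and $T$. Modulo $\alpha A'$ we have $f(Z,T)\equiv f(z(W),t(W))=0$ and $s\equiv W$. So $A'$ contains $Y$ and $X_2-s$, and then $X_2$ and $X_3$. Thus the five-dimensional domain $A$ has five generators, and (iv) holds although (v) fails.
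\end{ex}

Likewise, by Lemma~\ref{RS}, statement (iv) holds and (v) fails when $m=2$, $\alpha\in k[X_1]$, $h=0$ and $f$ is a non-trivial line. So the exception in Theorem~C cannot be deleted. For $m=2$ we leave two cases undecided. The first is that the components of $\{\alpha=0\}$ are disjoint non-trivial lines. The second is that $\alpha$ is a polynomial in one coordinate, in characteristic zero and outside \cite[Theorem~B]{GGP}. It includes the question whether the cylinder over the Russell cubic is $\A^4$.

\end{document}
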